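\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{qtn}[thm]{Question}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dirac}{Dirac}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\SS}{\mathcal{S}}
\numberwithin{equation}{section}

\title{The Sharp Separation Constant for Fourier Interpolation in $\mathbf{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A,B\subseteq\R^d$ be separated at the critical rates $|x|^{-p}$ and $|\xi|^{-q}$, where $pq=1$. Adve showed that if the separation constant is large enough, then infinitely many independent Schwartz functions satisfy $f|_A=\hat f|_B=0$. We identify the optimal constant in every dimension: it is the Ingham constant $I$ of nonharmonic Fourier series, which equals $\sqrt d/2$ when distances are measured in the sup norm. Above $I$, uniqueness fails, and $f|_A$ and $\hat f|_B$ can be prescribed freely up to finitely many linear relations. At $I$, the latter statement is false for every $p$. Below $I$, Fourier uniqueness pairs exist as soon as $p$ is large. No structure is assumed of $A$ or $B$.
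\end{abstract}

\maketitle
\tableofcontents
\parskip 0.5em

\section{Introduction}

\subsection{Motivating question}
For closed discrete sets $A,B\subseteq\R^d$, consider the map
\[
\F_{A,B}\colon\SS(\R^d)\to\SS(A)\oplus\SS(B),\qquad f\mapsto(f|_A,\hat f|_B),
\]
from Schwartz functions to rapidly decreasing sequences. If it is injective, $(A,B)$ is called a \emph{Fourier uniqueness pair}. The interpolation formula of Radchenko and Viazovska \cite{RV} shows that $\F_{A,B}$ is nearly bijective for $A=B=\{\pm\sqrt n\}$. Kulikov, Nazarov, and Sodin \cite{KNS} proved that on the line, uniqueness gives way to non-uniqueness when the gaps of $A$ and $B$ pass $\frac12|x|^{-p}$ and $\frac12|\xi|^{-q}$, where $pq=1$.

Adve \cite{Adve} found the same critical exponents in all dimensions. He calls $A$ \emph{$(p,\delta)$-separated} if the Euclidean balls of radius $\delta\langle a\rangle^{-p}$ about the points $a\in A$ are disjoint. Suppose $A$ is $(p,\delta)$-separated and $B$ is $(q,\delta)$-separated. If $pq<1$, then $\Ker\F_{A,B}$ is infinite-dimensional and $\Coker\F_{A,B}$ is finite-dimensional \cite[Theorem 1.3]{Adve}. If $pq=1$, the statement about the kernel survives for $\delta$ sufficiently large in terms of $p,q,d$ \cite[Theorem 1.5]{Adve}.

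\begin{qtn}\label{q:main}
When $pq=1$, how large must $\delta$ be? Is the cokernel then finite-dimensional?
\end{qtn}

\subsection{Main results}
Except where stated otherwise, $p,q>0$ satisfy $pq=1$, and
\[
t=\frac1{p+1},\qquad u=\frac1{q+1},\qquad\text{so that}\qquad t+u=1,\quad pt=u,\quad qu=t.
\]
We write $|\cdot|$ for the Euclidean norm, and measure separation in an arbitrary fixed norm $\|\cdot\|$. Let $\sep_A(a)=\inf\{\|a-a'\|:a'\in A,\ a'\neq a\}$, and put
\[
\kappa_p(A)=\liminf_{A\ni a\to\infty}|a|^p\sep_A(a),\qquad \kappa(A,B)=\kappa_p(A)^t\kappa_q(B)^u .
\]
Here $\kappa_p(A)=\infty$ for finite $A$, and $\kappa(A,B)=0$ if either factor vanishes. The dilation $(A,B)\mapsto(sA,s^{-1}B)$ conjugates $\F_{A,B}$ and preserves $\kappa(A,B)$, and it can be used to equalize the two factors.

A set is \emph{$\eta$-separated} if $\|\lambda-\lambda'\|\geq\eta$ for distinct points of it. A measure has \emph{gap $r$} if its Fourier transform vanishes on $\{|\xi|<r\}$. The \emph{Ingham constant} $I$ is the supremum of those $r$ for which some nonzero measure $\sum_{\lambda\in\Lambda}c_\lambda\Dirac_\lambda$, with $\Lambda$ $1$-separated and $(c_\lambda)$ bounded, has gap $r$. The following facts are classical, and we recall their proof in Section \ref{sub:Ingham}.

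\begin{prop}\label{prop:I}
For every norm, $0<I<\infty$. For the sup norm, $I=\sqrt d/2$. For the Euclidean norm,
\[
\max\Big\{\frac{\sqrt d}2,\frac d{2\pi e}\Big\}\leq I\leq\frac{j_{d/2-1}}{\pi}=\frac d{2\pi}+O(d^{1/3}),
\]
where $j_\nu$ is the first positive zero of the Bessel function $J_\nu$.
\end{prop}

\begin{thm}[Above the threshold]\label{thm:above}
Suppose $\kappa(A,B)>I$. Then $\Coker\F_{A,B}$ is finite-dimensional. More precisely, $\F_{A,B}$ has a continuous linear right inverse once finitely many points are deleted from $A$ and $B$. Moreover, $\Ker\F_{A,B}$ contains an infinite-dimensional space of functions satisfying, for some $c>0$,
\begin{equation}\label{eq:GS}
|f(x)|\lesssim_f e^{-c|x|^{p+1}}\qquad\text{and}\qquad|\hat f(\xi)|\lesssim_f e^{-c|\xi|^{q+1}}.
\end{equation}
\end{thm}

Both conclusions are sharp, in the following senses.

\begin{thm}[At the threshold]\label{thm:at}
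For every $p$ there is a pair with $\kappa(A,B)=I$ for which $\Coker\F_{A,B}$ is infinite-dimensional.
\end{thm}

Let $U_p$ be the supremum of $\kappa(A,B)$ over all Fourier uniqueness pairs. Theorem \ref{thm:above} gives $U_p\leq I$.

\begin{thm}[Below the threshold]\label{thm:below}
\leavevmode
\begin{enumerate}
\item[(a)] For every norm, $U_p\to I$ as $p\to\infty$ and as $p\to0$.
\item[(b)] For the sup norm, $U_p\geq t^tu^uI\geq I/2$ for all $p$ and $d$.
\item[(c)] For the Euclidean norm, $U_p\geq cI$ for all $p$ and $d$, where $c>0$ is an absolute constant.
\end{enumerate}
\end{thm}

In the language of \cite{Adve}, these theorems answer Question \ref{q:main} as follows.

\begin{cor}\label{cor:Adve}
Let $I$ be the Euclidean Ingham constant, and consider pairs in which $A$ is $(p,\delta)$-separated and $B$ is $(q,\delta)$-separated. If $\delta>I/2$, then every such pair has infinite-dimensional kernel and finite-dimensional cokernel. If $\delta<I/2$, then for every $p$ some such pair has infinite-dimensional cokernel, and for every sufficiently large $p$ some such pair is a Fourier uniqueness pair.
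\end{cor}

Thus $I/2$ is the least constant depending only on $d$ that can be used in \cite[Theorem 1.5]{Adve}. In the plane it lies between $0.353$ and $0.383$. Note that the threshold does not come from counting points per unit volume of phase space. For the sup norm, the grid of spacing $I$ has density $(2/\sqrt d)^d$, which for $d\geq2$ is smaller than the volume of the unit ball.

The uniformity in our proof also gives the true size of the bound $O_{p,q,d,\delta}(1)$ in \cite[Theorem 1.3]{Adve}.

\begin{thm}[Subcritical case]\label{thm:sub}
Let $p,q>0$ with $pq<1$. For small $\delta$, the largest value of $\dim\Coker\F_{A,B}$ over $(p,\delta)$-separated $A$ and $(q,\delta)$-separated $B$ is
\[
\sim_{p,q,d}\ \delta^{-d(2+p+q)/(1-pq)}.
\]
\end{thm}

Two things are left undetermined when $d\geq2$. We do not know whether $U_p=I$ for a fixed $p$, and we have no closed formula for the Euclidean value of $I$.

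\subsection{Previous work}
For $d=1$ we have $I=1/2$, and \cite{KNS} shows that $U_p=1/2$ for all $p$. That paper also produces non-uniqueness examples with the decay \eqref{eq:GS}, and shows that a subcritical pair carries only finitely many independent summation formulas. Theorem \ref{thm:above} extends these sparse results to all dimensions with a constant that is again optimal. Lysen \cite{Lysen} has studied the critical regime on the line further.

For $d\geq2$, the methods of \cite{KNS} have been applied to unions of spheres \cite{RR,RS}, and arithmetic non-uniqueness sets were found in \cite{RSt}. For unstructured sparse sets the closest result is \cite[Theorem 1.5]{Adve}. Its constant is unspecified, and its proof interpolates only data with a prescribed super-polynomial rate of decay.

We borrow several ideas. Correcting errors alternately on the two sides, so that their support shrinks, is Adve's strategy; it has also been adapted to the fractional Laplacian \cite{Motta}. The upper bound in Proposition \ref{prop:I} is the multidimensional form of Ingham's argument \cite{Ingham}, as in \cite[Chapter 8]{KL}. Lemma \ref{lem:Ingham} uses Beurling's method of weak limits \cite{Beurling}. Periodic measures that vanish near the origin together with their Fourier transforms appear in work of Kolountzakis \cite{Kol} and Meyer \cite{Meyer}. Building uniqueness sets from distant pieces of shifted lattices is an idea of Olevskii and Ulanovskii \cite{OU}.

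\subsection{Notation and conventions}
We write $e(z)=e^{2\pi iz}$, $\hat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The \emph{spectrum} of $f$ is the support of $\hat f$. The Euclidean unit ball has volume $\omega_d\leq(2\pi e/d)^{d/2}$. Constants $c,C$, and those implicit in $\lesssim$ and $\sim$, may depend on $p,q,d$, the norm, and any data fixed at the start of an argument. A quantity is $O(M^{-\infty})$ if it is $O_k(M^{-k})$ for every $k$.

We will often use the following observation. If $\mu$ has gap $r$, and $\psi$ has spectrum in $\{|\xi|\leq\varepsilon\}$, then $\psi\mu$ has gap $r-\varepsilon$.

\subsection{Outlines of proofs}

\subsubsection{Above the threshold}
Adve interpolates with one bump function per point, which wastes a constant factor of bandwidth. We interpolate all the points of a shell at once, with the least bandwidth that separation permits. When $\kappa(A,B)>I$, the error created on the other side lies in strictly smaller shells, up to exponentially small tails. The $L^2$ bounds lose only a constant at each step, and a polynomial weight absorbs this loss.

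\subsubsection{At the threshold}
We start from a nearly extremal measure and make it periodic. We then use its Fourier coefficients twice, as coefficients of translations and of modulations, at scales for which these operators commute. The result is a summation formula that is supported, to very high accuracy, on sets with nearly extremal separation.

\subsubsection{Below the threshold}
Multiplying the same measure by a suitable function of small bandwidth isolates its atom at the origin, at distance $n$ from the other significant atoms. Poisson summation then recovers one value of $\hat f$ from distant samples. The samples of $\hat f$ have nearly extremal separation. The samples of $f$ are too dense by a constant factor, but this factor enters $\kappa(A,B)$ with the exponent $t$, which tends to zero as $p\to\infty$.

\section{Above the threshold: proof of Theorem \ref{thm:above}}

\subsection{The Ingham constant}\label{sub:Ingham}

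\begin{proof}[Proof of Proposition \ref{prop:I}]
Let $\varphi$ be the first Dirichlet eigenfunction of $\{\|x\|<1/2\}$, extended by zero, and let $E$ be its eigenvalue. Suppose a nonzero measure $\mu$ as in the definition of $I$ has gap $r$. After multiplying by a Schwartz function of small spectrum, we may assume that its coefficients are summable and its gap is $r-\varepsilon$. The translates of $\varphi$ that make up $F=\mu*\varphi$ do not overlap, so $\|\nabla F\|_{L^2}^2=E\|F\|_{L^2}^2\neq0$. As $F$ has gap $r-\varepsilon$, Plancherel gives $E\geq4\pi^2(r-\varepsilon)^2$. Hence $I\leq\sqrt E/2\pi$. For the sup norm $E=d\pi^2$, and for the Euclidean norm $E=4j_{d/2-1}^2$.

Conversely, let $L$ be a $1$-separated lattice. The measure $\sum_{\lambda\in L}e(h\cdot\lambda)\Dirac_\lambda$ has spectrum $L^*+h$, so $I$ is at least the Euclidean covering radius of the dual lattice $L^*$. In particular $I>0$. Taking $L=\Z^d$ gives $I\geq\sqrt d/2$ for the two norms in question. In the Euclidean case, the Minkowski--Hlawka theorem \cite[Chapter II]{MH} provides a $1$-separated $L$ of covolume at most $\omega_d$. By volume, $L^*$ then has covering radius at least $\omega_d^{-2/d}\geq d/2\pi e$.
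\end{proof}

The exceptional point in the next lemma will be used to produce elements of the kernel.

\begin{lem}\label{lem:Ingham}
Let $r>I$ and $\eta>0$. Let $\Lambda$ be a finite $\eta$-separated set that becomes $1$-separated after removing at most one point. Then every $\alpha\in\ell^2(\Lambda)$ is the restriction of a function $g$ with spectrum in $\{|\xi|\leq r\}$ and $\|g\|_{L^2}\lesssim_{r,\eta}\|\alpha\|_{\ell^2}$.
\end{lem}

\begin{proof}
Fix $I<r_1<r$ and a Schwartz function $\varphi$ whose Fourier transform is positive for $|\xi|<r_1$ and zero elsewhere. We claim that, uniformly over such sets $\Lambda$ and measures $\mu=\sum_{\lambda\in\Lambda} c_\lambda\Dirac_\lambda$,
\begin{equation}\label{eq:sup}
\max_\lambda|c_\lambda|\lesssim\|\mu*\varphi\|_{L^\infty}.
\end{equation}
If not, take a sequence of counterexamples whose largest coefficient equals $1$ and sits at the origin. A subsequence converges weakly to a nonzero measure $\mu$ with bounded coefficients and $\mu*\varphi=0$. So $\mu$ has gap $r_1$, and in particular it has at least two atoms. Its support is $1$-separated apart from one point $x_0$. Multiply $\mu$ by $\sin(2\pi v\cdot(x-x_0))$, where $|v|<r_1-I$ is chosen so that some other atom survives. This gives a nonzero measure on a $1$-separated set with gap larger than $I$, which is impossible.

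Now let $\psi$ be Schwartz, with $\psi(0)=1$ and spectrum in $\{|\xi|<r-r_1\}$. Put $\psi_\lambda=\psi(\cdot-\lambda)$ and $G=(1_{|\xi|\leq r}\,\hat\mu)^\vee$. Then $(\psi_\lambda\mu)*\varphi=(\psi_\lambda G)*\varphi$, so \eqref{eq:sup} applied to $\psi_\lambda\mu$ gives $|c_\lambda|\lesssim\|\psi_\lambda G\|_{L^2}$. Since $\sum_\lambda|\psi_\lambda|^2\lesssim1$, we get $\|c\|_{\ell^2}\lesssim\|G\|_{L^2}$. The map $c\mapsto G$ is the adjoint of the restriction map $g\mapsto g|_\Lambda$, and the lemma follows.
\end{proof}

\subsection{Iterating the parametrix}
Let $0<\theta<1$ and $M\geq1$. Call $A$ \emph{$(p,\theta,M)$-admissible} if for each $\rho\geq1$, every function $\alpha$ on $A\cap\{|x|\leq\rho\}$ is the restriction of some $g$ with spectrum in $\{|\xi|\leq\theta\rho^p\}$ and
\[
\|g\|_{L^2}\leq M\rho^{-pd/2}\|\alpha\|_{\ell^2}.
\]
This property passes to subsets. It forces $A\cap\{|x|\leq\rho\}$ to be $c\rho^{-p}$-separated, because the interpolant of the indicator of a point has gradient $O(\rho^p)$.

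\begin{prop}\label{prop:iterate}
There is $\rho_0$, depending only on $p,d,\theta,M$, with the following property. Let $A$ be $(p,\theta,M)$-admissible, let $B$ be $(q,\theta,M)$-admissible, and suppose neither meets $\{|x|\leq\rho_0\}$. Then $\F_{A,B}$ has a continuous linear right inverse, which sends finitely supported data to functions satisfying \eqref{eq:GS}.
\end{prop}

\begin{proof}
Let $\gamma=\theta^{-1/4}$ and $R_j=\gamma^j$. Define shells
\[
A_j=\{a\in A:R_{j-1}^t<|a|\leq R_j^t\},\qquad B_j=\{b\in B:R_{j-1}^u<|b|\leq R_j^u\}.
\]
They have $O(R_j^d)$ points, and they are empty for $j<j_0$, where $j_0\to\infty$ as $\rho_0\to\infty$. Give $H_j=\ell^2(A_j)\oplus\ell^2(B_j)$ the norm $R_j^{-ud/2}\|\alpha\|_{\ell^2}+R_j^{-td/2}\|\beta\|_{\ell^2}$. Since $t+u=1$, there is a nonzero Schwartz function $\phi$ satisfying \eqref{eq:GS} \cite[Chapter IV, \S8]{GS}. After modulating and normalizing, we may assume $\int\phi=1$.

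\emph{The parametrix on one shell.} Let $\alpha\in\ell^2(A_j)$ have norm $1$ in $H_j$, and extend it by zero. Apply admissibility with $\rho=R_{j+2}^t$, and let $g$ be the interpolant of least norm, which is linear in $\alpha$. Then $\|g\|_{L^2}\lesssim1$, and the spectrum of $g$ lies in $\{|\xi|\leq R_{j-2}^u\}$ because $\theta R_{j+2}^u\leq R_{j-2}^u$. Define
\[
P\alpha=F=w_jg,\qquad\text{where}\qquad w_j=1_{\{|x|\leq R_{j+1}^t\}}*\phi .
\]
Define $P$ on $\ell^2(B_j)$ in the same way, with space and frequency exchanged.

We have $\|g\|_{L^\infty}\leq\|\hat g\|_{L^1}\lesssim R_j^d$. Also $|w_j-1|\lesssim e^{-cR_j}$ for $|x|\leq R_j^t$, and $|w_j(x)|\lesssim e^{-c|x|^{1/t}}$ for $|x|\geq R_{j+2}^t$. Finally $|\widehat{w_j}|\lesssim R_j^d|\hat\phi|$, and $\hat F=\widehat{w_j}*\hat g$. After decreasing $c$, it follows that
\begin{equation}\label{eq:tails}
|F(x)|\lesssim e^{-c|x|^{1/t}}\quad(|x|\geq R_{j+2}^t),\qquad|\hat F(\xi)|\lesssim e^{-c|\xi|^{1/u}}\quad(|\xi|\geq R_{j-1}^u).
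\end{equation}
Thus $F|_A-\alpha$ vanishes on $A_i$ for $i<j$ and is $O(e^{-cR_i})$ on $A_i$ for $i\geq j$. Likewise $\hat F=O(e^{-cR_i})$ on $B_i$ for $i\geq j$. For $i<j$, the set $B_i$ is $cR_j^{-t}$-separated. Sobolev embedding on disjoint balls of radius $\sim R_j^{-t}$ gives
\[
\sum_{b\in B_i}|\hat F(b)|^2\lesssim R_j^{td}\,\|\langle R_j^{-t}x\rangle^dF\|_{L^2}^2\lesssim R_j^{td}.
\]
So the blocks $E_{ij}\colon H_j\to H_i$ of $E=\F_{A,B}P-1$ satisfy
\begin{equation}\label{eq:blocks}
\|E_{ij}\|\lesssim(R_j/R_i)^d\quad(i<j),\qquad\|E_{ij}\|\lesssim e^{-cR_i}\quad(i\geq j).
\end{equation}

\emph{Inverting $1+E$.} Write $E=E^-+E^+$ according to the two cases in \eqref{eq:blocks}. For a positive weight $v=(v_j)$, let $X(v)$ be the space of data $y=(y_j)$ with $\sum_jv_j\|y_j\|_{H_j}<\infty$. If $v_j/R_j^s$ is nondecreasing, then
\[
\|E^-\|_{X(v)\to X(v)}\leq C\sum_{k\geq1}\gamma^{(d-s)k}.
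\]
Fix $s$ so large that the right side is at most $1/4$. On $X_0=X(R_j^s)$, the norm of $E^+$ is at most $C\sum_{i\geq j_0}R_i^se^{-cR_i}$. Fix $\rho_0$ so large that this is also at most $1/4$. Then $1+E$ is invertible on $X_0$.

Now let $v_j$ be either $R_j^{s'}$ with $s'\geq s$, or $R_j^se^{cR_j/2}$. By \eqref{eq:blocks}, $E^+$ maps $X_0$ boundedly into $X(v)$. If $y\in X(v)$ and $z=(1+E)^{-1}y$, then
\[
z=(1+E^-)^{-1}(y-E^+z).
\]
Hence $(1+E)^{-1}$ is bounded on each of these spaces $X(v)$.

The polynomial weights define the topology of $\SS(A)\oplus\SS(B)$. Each Schwartz seminorm of $F$ is bounded by a power of $R_j$, so $P$ is continuous from $\SS(A)\oplus\SS(B)$ to $\SS(\R^d)$. Therefore $P(1+E)^{-1}$ is a continuous right inverse. For finitely supported $y$, the norms $\|z_j\|_{H_j}$ decay exponentially in $R_j$. Summing \eqref{eq:tails}, together with the bound $|F|+|\hat F|\lesssim R_j^C$, shows that $Pz$ satisfies \eqref{eq:GS}.
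\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:above}}
After a dilation, there are numbers $I<r<\kappa$ with $\kappa_p(A),\kappa_q(B)>\kappa$. We may delete finitely many points from $A$ and $B$, since restoring them changes the kernel and cokernel by finite dimensions. So assume that $|a|^p\sep_A(a)\geq\kappa$ on $A$ and $|b|^q\sep_B(b)\geq\kappa$ on $B$.

There are arbitrarily distant points $a'$ with $\dist(a',A)\geq c|a'|^{-p}$. Choose a sequence $a_k'$ of them with $|a_1'|\geq L$ and $|a'_{k+1}|\geq L|a_k'|$, for a large constant $L$. Put $A'=A\cup\{a_k'\}$. For any $\rho\geq1$, the set
\[
\kappa^{-1}\rho^p\,\big(A'\cap\{|x|\leq\rho\}\big)
\]
is $\eta$-separated for a fixed $\eta>0$. It becomes $1$-separated after removing the largest $a_k'$ present, because the others have $|a_k'|\leq\rho/L$. By Lemma \ref{lem:Ingham} and scaling, $A'$ is $(p,r/\kappa,M)$-admissible for some $M$. The same holds for $B$ with exponent $q$.

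Delete the points in $\{|x|\leq\rho_0\}$ and apply Proposition \ref{prop:iterate} to $(A',B)$. Extending data by zero on the $a_k'$ gives a right inverse for $\F_{A,B}$. Interpolating the indicators of the points $a_k'$ gives infinitely many independent elements of $\Ker\F_{A,B}$ that satisfy \eqref{eq:GS}. \qed

\section{At the threshold: proof of Theorem \ref{thm:at}}

\subsection{An approximate summation formula}
Write $\|f\|_*=\sup_x\langle x\rangle^{d+1}(|f(x)|+|\hat f(x)|)$. Fix an integer $k$ with $k\min\{t,u\}\geq2$.

\begin{prop}\label{prop:approx}
Let $0<r<I$. For every large integer $M$ there are finite sets $A_M,B_M\subseteq\{|x|\geq rM^2\}$ with
\[
|a|^p\sep_{A_M}(a)\geq r^p\quad(a\in A_M),\qquad|b|^q\sep_{B_M}(b)\geq r^q\quad(b\in B_M),
\]
and coefficients $w_a,w_b'$ such that
\begin{equation}\label{eq:approx}
\Big|\sum_{a\in A_M}w_af(a)+\sum_{b\in B_M}w'_b\hat f(b)\Big|\leq O(M^{-\infty})\|f\|_*\qquad(f\in\SS(\R^d)).
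\end{equation}
Moreover, some $a_*\in A_M$ has $|a_*|\leq M^{k+1}$ and $|w_{a_*}|\gtrsim M^{-(k+1)d}$.
\end{prop}

\begin{proof}
Choose $\varepsilon>0$ and a measure $\mu$ as in the definition of $I$, with gap $r+2\varepsilon$ and an atom of mass $1$ at the origin. Let $\chi$ be a bump function supported in $[-\frac14,\frac14]^d$ with $\chi(0)=1$, and put $\nu=\chi(\cdot/M)\mu$. The function $\chi(\cdot/M)$ differs from one with spectrum in $\{|\xi|\leq\varepsilon/2\}$ by $O(M^{-\infty})$ in every Schwartz seminorm. Hence $\hat\nu(\xi)=O(M^{-\infty})$ for $|\xi|\leq r+\varepsilon$.

The periodization of $\nu$ by $M\Z^d$ is a measure $\sigma=\sum_{\lambda\in\Lambda}c_\lambda\Dirac_\lambda$, where $\Lambda$ is $1$-separated, the $c_\lambda$ are bounded, and $c_\lambda=1$ on $M\Z^d$. Its Fourier series is
\[
\sigma=\sum_{l\in M^{-1}\Z^d}h_l\,e(l\cdot x),\qquad h_l=M^{-d}\hat\nu(l).
\]
The $h_l$ are bounded, and $h_l=O(M^{-\infty})$ for $|l|\leq r+\varepsilon$. Testing $\sigma$ against a fixed bump function that sees only the atom at $0$ shows that $|h_{l_*}|\gtrsim M^{-d}$ for some $l_*$ with $|l_*|\leq M$. Necessarily $|l_*|>r$.

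Put $T=M^{kt}$ and $W=M^{ku}$. Then $T,W\geq M^2$ and $W=T^p$. The key point is that $TW=M^k$, so
\begin{equation}\label{eq:commute}
e(TW\,l\cdot l')=1\qquad\text{for all }l,l'\in M^{-1}\Z^d.
\end{equation}
Fix a bump function $g$ supported in the unit ball with $g(0)=1$. For Schwartz $f$, consider the absolutely convergent sum
\[
\sum_{l,l'}h_lh_{l'}\int f(x)\,g(x-Tl)\,e(-Wl'\cdot x)\,dx.
\]
By Parseval and \eqref{eq:commute}, the integral also equals $\int\hat f(\xi)\,\hat g(Wl'-\xi)\,e(Tl\cdot\xi)\,d\xi$. Sum over $l'$ in the first expression and over $l$ in the second. This gives the exact identity
\begin{equation}\label{eq:exact}
W^{-d}\sum_{\lambda\in\Lambda}c_\lambda\,(Gf)(-\lambda/W)=T^{-d}\sum_{\lambda\in\Lambda}c_\lambda\,(H\hat f)(\lambda/T),
\end{equation}
where
\[
G(x)=\sum_lh_l\,g(x-Tl),\qquad H(\xi)=\sum_{l'}h_{l'}\,\hat g(Wl'-\xi).
\]
The points $Tl$ are at mutual distance at least $M$, and so are the points $Wl'$. Hence $G$ and $H$ are bounded. The smallness of the central coefficients $h_l$ gives $G=O(M^{-\infty})$ on $\{|x|\leq rT\}$ and $H=O(M^{-\infty})$ on $\{|\xi|\leq rW\}$. Set
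\[
A_M=(-W^{-1}\Lambda)\cap\{rT\leq|x|\leq e^M\},\qquad B_M=(T^{-1}\Lambda)\cap\{rW\leq|\xi|\leq e^M\}.
\]
These sets have the required separation, since $(rT)^p/W=r^p$ and $(rW)^q/T=r^q$. The terms of \eqref{eq:exact} at points outside them contribute $O(M^{-\infty})\|f\|_*$, which proves \eqref{eq:approx}. Finally, $a_*=Tl_*$ lies in $A_M$ because $Wa_*\in M\Z^d$, and its coefficient is $W^{-d}h_{l_*}$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:at}}
Take $r_n\uparrow I$, and apply Proposition \ref{prop:approx} with $r=r_n$ and $M=M_n$. Choose the $M_n$ to grow so fast that the following hold:
\begin{itemize}
\item the $n$th pair of sets lies beyond twice the radius of all earlier pairs;
\item the right side of \eqref{eq:approx} is at most $M_n^{-n}\|f\|_*$;
\item the distinguished point $a_n$ has $|w_{a_n}|\geq M_n^{-(k+2)d}$.
\end{itemize}
Let $A$ and $B$ be the unions of these sets. Then $\kappa(A,B)\geq I^{pt+qu}=I$.

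For $0<\tau<1$, let $y_\tau$ be the data equal to $M_n^{-\tau n}$ at each $a_n$ and zero elsewhere. It is rapidly decreasing, because $|a_n|\leq M_n^{k+1}$. Suppose a nontrivial finite linear combination of the $y_\tau$ equals $\F_{A,B}f$, and let $\tau$ be the least exponent that occurs. Then \eqref{eq:approx} gives $M_n^{-(k+2)d-\tau n}\lesssim M_n^{-n}$ for all large $n$, which is false. So the cokernel is infinite-dimensional, and Theorem \ref{thm:above} forces $\kappa(A,B)=I$. \qed

\section{Below the threshold: proof of Theorem \ref{thm:below}}

\subsection{Assembling blocks}
All three parts of the theorem use the same reduction.

\begin{lem}\label{lem:glue}
Let $\kappa_1,\kappa_2>0$. Suppose that for each $y\in\R^d$ and all large $n$ we are given uniformly discrete sets $A_n,B_n$ and a constant $C_n$, all depending on $y$. Assume that as $n\to\infty$ with $y$ fixed:
\begin{enumerate}
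\item[(i)] the distance from $A_n\cup B_n$ to the origin tends to infinity;
\item[(ii)] $|a|^p\sep_{A_n}(a)\geq\kappa_1-o(1)$ uniformly on $A_n$, and $|b|^q\sep_{B_n}(b)\geq\kappa_2-o(1)$ uniformly on $B_n$;
\item[(iii)] for each fixed Schwartz function $f$,
\[
|f(y)|\leq C_n\Big(\sum_{a\in A_n}|f(a)|+\sum_{b\in B_n}|\hat f(b)|\Big)+o(1).
\]
\end{enumerate}
Then there is a Fourier uniqueness pair with $\kappa_p(A)\geq\kappa_1$ and $\kappa_q(B)\geq\kappa_2$, which remains one after any finite set is deleted. The same holds with $\hat f(y)$ in place of $f(y)$ in (iii).
\end{lem}

\begin{proof}
Let $(y_j)$ list each point of $\mathbf Q^d$ infinitely often. At step $j$, choose $n_j\geq j$ so that the sets attached to $(y_j,n_j)$ satisfy (ii) with error at most $1/j$, and lie beyond twice the radius of everything chosen before. Then truncate them at a radius so large that the discarded points contribute at most $\|f\|_*/j$ to the right side of (iii). Let $A$ and $B$ be the unions of the truncated sets. They have the stated separation.

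If $f$ and $\hat f$ vanish on all but finitely many points of $A$ and $B$, let $j\to\infty$ along the indices with $y_j=y$. This gives $f(y)=0$ for every rational $y$, so $f=0$. The variant is proved in the same way.
\end{proof}

Throughout the rest of this section we put $T=n^t$ and $W=n^u$, except in Section \ref{sub:sup}. Thus $TW=n$, $W=T^p$, and $T=W^q$.

\subsection{Large exponents: proof of (a)}
Fix $0<r<I$. Choose $\varepsilon>0$ and a measure $\mu=\sum_{\lambda\in\Lambda}c_\lambda\Dirac_\lambda$ as in the definition of $I$, with gap $r+\varepsilon$ and an atom at the origin. Choose a Schwartz function $\varphi$ with compact spectrum, so concentrated at the origin that $m=\int\varphi\,d\mu\neq0$.

\begin{lem}\label{lem:isolate}
There are a constant $M\geq 2$, independent of $p$, and measures $\nu_n$ on $\Lambda\cap\{|x|\leq Mn\}$, such that:
\begin{enumerate}
\item[(1)] $|\widehat{\nu_n}(\xi)|\lesssim e^{-n}$ for $|\xi|<r$;
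\item[(2)] the restriction of $\nu_n$ to $\{|x|\leq n\}$ tends to $\varphi\mu$ in total variation.
\end{enumerate}
\end{lem}

\begin{proof}
By Fourier inversion, the degree $k$ part of the Taylor series of $\varphi$ is $O((K|x|)^k/k!)$ for some constant $K$. Let $Q_n$ be the Taylor polynomial of degree $Dn$, where $D$ is a large fixed integer. Then
\[
|Q_n-\varphi|\lesssim e^{-n}\quad(|x|\leq n),\qquad|Q_n(x)|\lesssim e^{Kn}(|x|/n)^{Dn}\quad(|x|\geq n).
\]
Let $\psi$ be the inverse Fourier transform of an even nonnegative bump function of integral $1$, supported in $\{|\xi|\leq\varepsilon\}$. Put
\[
w_n(x)=\psi(x/n')^{n'},\qquad n'=(D+1)n.
\]
Then $w_n$ has spectrum in $\{|\xi|\leq\varepsilon\}$, and $|w_n|\leq1$. Since $\psi(x)=1+O(|x|^2)$, we have $w_n\to1$ pointwise. Since $|\psi(x)|\lesssim|x|^{-1}$, we have $|w_n(x)|\leq(Cn/|x|)^{n'}$.

The Schwartz function $Q_nw_n$ has spectrum in $\{|\xi|\leq\varepsilon\}$, so the finite measure $Q_nw_n\mu$ has gap $r$. For $|x|\geq n$,
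\[
|Q_nw_n(x)|\lesssim(C_1n/|x|)^n,
\]
with a constant $C_1\geq1$. Hence, for $M=e^2C_1$ and large $n$, this measure has total variation $O(e^{-n})$ outside $\{|x|\leq Mn\}$. Let $\nu_n$ be its restriction to that ball. This gives (1), and (2) follows by dominated convergence.
\end{proof}

Let $P=4Mn$. For $y\in\R^d$, define
\begin{align*}
A_n&=\{Tl:l\in P^{-1}\Z^d,\ |l|\geq r\},\\
B_n&=y+T^{-1}\big(\{\lambda\in\Lambda:n<|\lambda|\leq Mn\}+P\Z^d\big).
\end{align*}
The set $A_n$ lies in $\{|x|\geq rT\}$. It is $c/W$-separated, where $c>0$ depends only on $M$ and the norm. For large $n$, the set $B_n$ is $1/T$-separated and lies in $\{|\xi-y|\geq W\}$. So (i) and (ii) of Lemma \ref{lem:glue} hold with $\kappa_1=cr^p$ and $\kappa_2=1$.

Poisson summation gives
\[
\sum_{k\in\Z^d}\int\hat f\Big(y+\frac{\lambda+Pk}T\Big)\,d\nu_n(\lambda)=\Big(\frac TP\Big)^d\sum_{l\in P^{-1}\Z^d}f(Tl)\,e(-Tl\cdot y)\,\widehat{\nu_n}(l).
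\]
On the right, the terms with $|l|<r$ contribute $o(1)$, by (1). The others are samples of $f$ on $A_n$. On the left, the terms with $|\lambda|>n$ are samples of $\hat f$ on $B_n$. The terms with $|\lambda|\leq n$ and $k\neq0$ contribute $o(1)$, by (2) and the bound $|\lambda+Pk|/T\geq W|k|$. Those with $|\lambda|\leq n$ and $k=0$ tend to $m\hat f(y)$, by (2). This proves (iii) for $\hat f(y)$. Therefore
\[
U_p\geq(cr^p)^t=c^tr^u .
\]
As $p\to\infty$, the right side tends to $r$, which was any number below $I$. The case $p\to0$ follows by exchanging space and frequency. \qed

\subsection{The sup norm: proof of (b)}\label{sub:sup}
For a function $F$ on $(\Z/N\Z)^d$, write $\hat F(k)=\sum_lF(l)e(-l\cdot k/N)$. If $TW=N$ and $f$ is Schwartz, Poisson summation shows that
\begin{equation}\label{eq:finite}
F(l)=\sum_{m\in\Z^d}f\Big(\frac{l+Nm}W\Big)\qquad\text{has}\qquad\hat F(k)=W^d\sum_{m\in\Z^d}\hat f\Big(\frac{k+Nm}T\Big).
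\end{equation}
Take $N=2n+1$, and represent residues by points of $\{-n,\dots,n\}^d$. The next lemma is proved with a Newton basis, as in polynomial interpolation on grids.

\begin{lem}\label{lem:Newton}
Let $\alpha+\beta=n\sqrt d$. If $F(l)=0$ whenever $|l|\geq\alpha$, and $\hat F(k)=0$ whenever $|k|\geq\beta$, then $F=0$.
\end{lem}

\begin{proof}
First work in one variable. List the residues as $k_0,k_1,k_2,\ldots=0,1,-1,2,-2,\ldots$, and put $l_j=k_{2n-j}$. Then $|k_j|=\lceil j/2\rceil$ and $|l_j|=n-\lfloor j/2\rfloor$, so $|k_j|+|l_j|\geq n$.

Choose $v_j\neq0$ supported on $\{l_0,\dots,l_j\}$, with $\widehat{v_j}(k_i)=0$ for $i<j$. The integers $k_0,\dots,k_j$ form an interval, so the Vandermonde determinant shows that $\widehat{v_j}(k_j)\neq0$. Thus the $v_j$ form a basis. Moreover $v_j$ is supported in $\{|l|\geq|l_j|\}$, and $\widehat{v_j}$ is supported in $\{|k|\geq|k_j|\}$.

Now consider a product $v=v_{j_1}\otimes\dots\otimes v_{j_d}$. The vectors $(|l_{j_i}|)_i$ and $(|k_{j_i}|)_i$ have a sum of length at least $n\sqrt d$. So the first has length at least $\alpha$, or the second has length at least $\beta$. Accordingly $v$ is supported in $\{|l|\geq\alpha\}$, or $\hat v$ is supported in $\{|k|\geq\beta\}$. In both cases $F$ is orthogonal to $v$, and these products form a basis.
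\end{proof}

Let $T=N^t$ and $W=N^u$. With Euclidean distances, define
\begin{align*}
A_n&=y+W^{-1}\{l\in\Z^d:\dist(l,N\Z^d)\geq un\sqrt d\},\\
B_n&=y+T^{-1}\{k\in\Z^d:\dist(k,N\Z^d)\geq tn\sqrt d\}.
\end{align*}
Conditions (i) and (ii) of Lemma \ref{lem:glue} hold with $\kappa_1=(u\sqrt d/2)^p$ and $\kappa_2=(t\sqrt d/2)^q$. Apply \eqref{eq:finite} to the function $f(x+y)e(-x\cdot y)$. By Lemma \ref{lem:Newton}, $F(0)$ is a fixed linear combination of the values $F(l)$ with $|l|\geq un\sqrt d$ and $\hat F(k)$ with $|k|\geq tn\sqrt d$. Since $F(0)=f(y)+o(1)$, condition (iii) holds. Hence
\[
U_p\geq\kappa_1^t\kappa_2^u=t^tu^u\sqrt d/2.
\]
Finally, $t^tu^u\geq1/2$ because $t+u=1$. \qed

\subsection{The Euclidean norm: proof of (c)}
In this subsection $c$ denotes absolute constants. By the Conway--Thompson theorem \cite[Chapter II, Theorem 9.5]{MH}, there is a self-dual lattice $L\subseteq\R^d$ whose shortest nonzero vector has length $\ell\geq c\sqrt d$. Put $L_n=\frac{\ell}{6W}L$. Its shortest vector has length $\ell^2/6W$, and that of $L_n^*$ has length $6W$. Let
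\[
S=(y+L_n)\cap\{|x-y|\leq T\},\qquad A_n=(y+L_n)\setminus S.
\]
Then $\#S=(1+o(1))\,\omega_d(6n/\ell)^d$.

Let $s=\ell/(7\omega_d^{1/d})\geq cd$. By volume, a maximal $s/T$-separated subset of $\{W\leq|\xi|\leq2W\}$ has at least $(n/s)^d$ points, which exceeds $\#S$ for large $n$. Choose a subset $\Xi$ with exactly $\#S$ points. The determinant of $(e(-x\cdot\xi))_{x\in S,\,\xi\in\Xi}$ is a real-analytic function of $\Xi$. It is not identically zero, since distinct exponentials are linearly independent. So after an arbitrarily small perturbation of $\Xi$, this matrix is invertible. Put $B_n=\Xi+L_n^*$.

Conditions (i) and (ii) of Lemma \ref{lem:glue} hold with $\kappa_1=\ell^2/6$ and $\kappa_2=s/2$. By Poisson summation, for $\xi\in\Xi$,
\[
\sum_{x\in y+L_n}f(x)\,e(-x\cdot\xi)=(6W/\ell)^d\sum_{k\in L_n^*}\hat f(\xi+k)\,e(k\cdot y).
\]
Solving these equations for $f|_S$, which includes $f(y)$, gives (iii). Hence $U_p\geq cd$, and Proposition \ref{prop:I} gives $U_p\geq cI$. \qed

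\subsection{Proof of Corollary \ref{cor:Adve}}
A $(p,\delta)$-separated set has $\kappa_p\geq2\delta$, so the first assertion follows from Theorem \ref{thm:above}. Conversely, suppose $\kappa(A,B)>2\delta$. After dilating and deleting finitely many points, $A$ is $(p,\delta)$-separated and $B$ is $(q,\delta)$-separated. These operations do not affect the conclusions of Theorem \ref{thm:at} and Lemma \ref{lem:glue}. The remaining assertions therefore follow from Theorem \ref{thm:at} and the proof of Theorem \ref{thm:below}(a). \qed

\section{Subcritical case: proof of Theorem \ref{thm:sub}}

Here $pq<1$, and $\|\cdot\|$ is Euclidean. Fix $\tilde p>p$ and $\tilde q>q$ with $\tilde p\tilde q=1$, and let $\tilde t,\tilde u$ be the corresponding exponents. Define $T_0,W_0\geq1$ by $\delta W_0=T_0^p$ and $\delta T_0=W_0^q$. Then
\[
N_0:=T_0W_0=\delta^{-(2+p+q)/(1-pq)}.
\]

\subsection{The upper bound}
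For $|a|\geq1$ we have $\sep_A(a)\gtrsim W_0^{-1}(|a|/T_0)^{-p}$, and symmetrically for $B$. Dilate the pair so that $T_0$ and $W_0$ become $N_0^{\tilde t}$ and $N_0^{\tilde u}$. For $|a|\geq N_0^{\tilde t}$, the bound now reads
\[
|a|^{\tilde p}\sep_A(a)\gtrsim\big(|a|/N_0^{\tilde t}\big)^{\tilde p-p}.
\]
Delete the points with $|a|\leq CN_0^{\tilde t}$ and $|b|\leq CN_0^{\tilde u}$. By separation there are $O(C^{O(1)}N_0^d)$ of them. If $C$ is a large constant, the remaining points satisfy $|a|^{\tilde p}\sep_A(a)\geq2I$ and $|b|^{\tilde q}\sep_B(b)\geq2I$. By Lemma \ref{lem:Ingham}, the remaining sets are admissible with constants independent of $\delta$. Taking also $C\geq\rho_0$, Proposition \ref{prop:iterate} shows that the map for the remaining pair is surjective. Hence $\dim\Coker\F_{A,B}\lesssim N_0^d$.

\subsection{The lower bound}
Put $T=c^{\tilde t}T_0$ and $W=c^{\tilde u}W_0$, where $c\sim1$ is small and $N=TW=cN_0$ is an integer. Let $\Omega$ be the set of $l\in\Z^d$ at sup norm distance more than $N/10$ from $N\Z^d$. Put $A=W^{-1}\Omega$ and $B=T^{-1}\Omega$. Since $\tilde u>p\tilde t$ and $\tilde t>q\tilde u$, for small $c$ we have
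\[
2\delta(T/10)^{-p}\leq W^{-1}\qquad\text{and}\qquad2\delta(W/10)^{-q}\leq T^{-1}.
\]
So $A$ is $(p,\delta)$-separated and $B$ is $(q,\delta)$-separated.

The functions $v$ on $(\Z/N\Z)^d$ such that both $v$ and $\hat v$ are supported on $\Omega$ form a space of dimension at least $N^d-2(N/5+1)^d$. For small $\delta$, this is at least $N^d/2$. Pair such a $v$ with the function $F$ in \eqref{eq:finite} and apply Parseval. This gives a linear relation between $f|_A$ and $\hat f|_B$, valid for all Schwartz $f$. Independent functions $v$ give independent relations, so $\dim\Coker\F_{A,B}\geq N^d/2\gtrsim N_0^d$. \qed

\parskip 0em
\end{document}
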